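\documentclass{article}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cl}{\mathsf{C}}
\newcommand{\Cm}{\mathcal{C}^-}
\newcommand{\Is}{\mu^+_{n,T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lr}{\leftrightarrow}

\begin{document}

\title{The Ising model of self-organized criticality:\\ optimal exponents in the plane and convergence in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ising model in a box of side $n$ of $\Z^d$ whose temperature is replaced by $m^2/n^{2a}$, where $m$ is the magnetization. Forien proved that, for $d=2$ and $81/41<a<2$, this temperature converges to the critical one. We prove the convergence for every $d\geqslant2$ and every $a\in(d-1,d)$, with the optimal speed of large deviations. In the plane, we show that the range $1<a<2$ cannot be enlarged, and that the distance to the critical temperature and the partition function are both of exact order $n^{-\gamma}$, where $\gamma=\min(8(a-1)/7,\,16-8a)$. Thus the planar system settles in the critical window only for $a=15/8$.
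\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and the convergence results}

Let $d\geqslant2$ and $a>0$. Let $\Is$ be the Ising measure at temperature $T$, with $+$ boundary conditions, on the box $\Lambda(n)\subset\Z^d$ of side $n$, and let $T_c$ be the critical temperature (see section~\ref{sec:def}). Following Forien~\cite{For21}, who introduced the case $d=2$, we attach to a spin configuration $\sigma$ the quantities
$$m(\sigma)=\sum_{x\in\Lambda(n)}\sigma_x\,,\qquad T_n(\sigma)=\frac{m(\sigma)^2}{n^{2a}}\,,\qquad \mu_n(\sigma)=\frac1{Z_n}\,\mu^+_{n,T_n(\sigma)}(\sigma)\,,$$
where $Z_n$ makes $\mu_n$ a probability measure. The question is whether $T_n$ approaches $T_c$, a value which appears nowhere in this definition.

\begin{theorem}\label{thm:cv}
Let $d\geqslant2$, $d-1<a<d$ and $\rho=\min(d-1,\,2a-d)$. Under $\mu_n$, the variable $T_n$ converges in probability to $T_c$, and
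\begin{equation}\label{eq:speed}
\forall\varepsilon>0\qquad\limsup_{n\to\infty}\frac1{n^\rho}\ln\mu_n\big(|T_n-T_c|\geqslant\varepsilon\big)<0\,.
\end{equation}
For $\varepsilon$ small enough, the corresponding lower limit is finite. If $d=2$ and $a\notin(1,2)$, then $T_n$ does not converge in probability to $T_c$.
\end{theorem}

In the plane we can locate $T_n$ precisely. Let $\theta(T)$ be the spontaneous magnetization. For $15/8<a<2$, let $T_n^\star\in(0,T_c)$ be the unique solution of $n^2\theta(T)=n^a\sqrt T$. We define
$$\gamma=\min\Big(\frac{8(a-1)}7,\ 16-8a\Big)\qquad\text{and}\qquad
X_n=\begin{cases}n^{\gamma}\,(T_n-T_c)&\text{if }1<a\leqslant15/8\,,\\ n\,(T_n-T_n^\star)&\text{if }15/8<a<2\,.\end{cases}$$

\begin{theorem}\label{thm:rate}
Let $d=2$ and $1<a<2$. Then $Z_n\asymp n^{-\gamma}$. The laws of $X_n$ under $\mu_n$ are tight, and each of their limit points has a bounded density. Moreover:
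\begin{itemize}
\item if $a<15/8$, this density vanishes on $(-\infty,0)$ and is bounded away from $0$ on compact subsets of $(0,\infty)$;
\item if $a\geqslant15/8$, it is bounded away from $0$ on compact subsets of $\R$;
\item if $a>15/8$, then $n^{16-8a}(T_c-T_n)$ converges in probability to $T_c^6/(8\sqrt2)$.
\end{itemize}
\end{theorem}

Hence $|T_n-T_c|$ is of exact order $n^{-\gamma}$. The planar correlation length is of order $|T-T_c|^{-1}$, so it is comparable to $n$ only when $a=15/8$. For smaller $a$ the system approaches $T_c$ from above, and for larger $a$ from below.

Two questions are not settled here. We do not prove that the limit points in theorem~\ref{thm:rate} are unique. For $d\geqslant3$, convergence obviously fails when $a\geqslant d$, since then $T_n\leqslant1<T_c$, but we do not prove that it fails when $a\leqslant d-1$.

\subsection{Self-organized criticality}

The term goes back to Bak, Tang and Wiesenfeld~\cite{BTW87}, and describes systems which become critical without any tuning. Sornette~\cite{Sor92} proposed to produce such systems by letting the order parameter act on the control parameter. This was made rigorous for the Curie-Weiss model by Cerf and Gorny~\cite{CG16} (see also~\cite{For24}), and for Bernoulli percolation by Cerf and Forien~\cite{CF22}.

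The closest result to ours, and to our knowledge the best one available for this model, is that of~\cite{For21}. It establishes~\eqref{eq:speed} for $d=2$ and $81/41<a<2$, using the estimates of Cerf and Messikh~\cite{CM11}. It also shows that stronger finite-size scaling hypotheses would give $31/16<a<2$, and leaves open the smaller exponents and the higher dimensions. Its lower bound on $Z_n$ is stretched exponential. In the physics literature, Peters and Girvan~\cite{PG09} observed that tuning through a vanishing target value of the order parameter need not reproduce critical finite-size scaling. Theorem~\ref{thm:rate} quantifies this for the present model.

\subsection{Outline of the paper}

Let $I_n$ be the set of the integers $b\equiv n$ modulo $2$ with $|b|\leqslant n^d$, which contains all the values of $m$. As in~\cite{For21}, we start from
\begin{equation}\label{eq:dec}
\mu_n(m=b)=\frac{W_n(b)}{Z_n}\,,\qquad Z_n=\sum_{b\in I_n}W_n(b)\,,\qquad W_n(b)=\mu^+_{n,T(b)}(m=b)\,,\qquad T(b)=\frac{b^2}{n^{2a}}\,.
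\end{equation}
After the definitions of section~\ref{sec:def}, we show in sections~\ref{sec:high} and~\ref{sec:low} that $W_n(b)$ is at most $\exp(-cn^{2a-d})$ when $T(b)\geqslant T_c+\varepsilon$, and at most $\exp(-cn^{d-1})$ when $T(b)\leqslant T_c-\varepsilon$. The main difficulty is to bound $Z_n$ from below.

In section~\ref{sec:Z} we do so without any near-critical estimate. We take $T(b)$ at a small but fixed distance from $T_c$. The weight $W_n(b)$ then decays at one of the two speeds above, but with a rate which vanishes as this distance tends to $0$. Above $T_c$ this comes from the divergence of the susceptibility, and below $T_c$ from the continuity of $\theta$.

Section~\ref{sec:fss} is planar. It gives upper and lower bounds on $\Is(m=b)$, uniformly through the critical point. The upper bound adapts an argument of Camia, Garban and Newman~\cite{CGN16} for the characteristic function of the critical magnetization, and the near-critical inputs come from Duminil-Copin and Manolescu~\cite{DM22}. Both theorems are deduced in section~\ref{sec:ccl}.

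\subsection{Heuristics for the planar exponents}

This paragraph is not used in the proofs. Let $\ell$ be the correlation length, truncated at $n$. The box consists of $(n/\ell)^2$ nearly independent blocks, each with fluctuations of order $\ell^{15/8}$, so that $m$ fluctuates on the scale $s=n\ell^{7/8}$. The boundary shifts the mean by the same order. Thus $W_n(b)$ should be of order $1/s$ when $|b-n^2\theta|\lesssim s$, and negligible otherwise. Here $b$ is of order $n^a$.

If $a<15/8$, the condition reads $n\ell^{7/8}\gtrsim n^a$ with $T$ above $T_c$, that is, $T-T_c\lesssim n^{-8(a-1)/7}$. If $a>15/8$, fluctuations cannot produce such a magnetization, and we need $n^2(T_c-T)^{1/8}\asymp n^a$.

\section{Definitions and notations}\label{sec:def}

\subsection{Boxes and constants}

We write $\Lambda=\Lambda(n)=[-n/2,n/2)^d\cap\Z^d$ and $B_r=[-r,r]^d\cap\Z^d$. For $V\subset\Z^d$, the set $\partial V$ consists of the sites of $V$ having a neighbour outside $V$, the set $\partial^eV$ of the edges with exactly one endpoint in $V$, and $E(V)$ of the edges with both endpoints in $V$. Distances are measured in the supremum norm. The positive constants $c,C$ may change from line to line. They depend neither on $n$ nor on the variables in which an estimate is said to be uniform. We write $f\asymp g$ when $cg\leqslant f\leqslant Cg$.

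\subsection{The Ising model}

For $T>0$, the measure $\Is$ is carried by the configurations $\sigma\in\{-1,1\}^\Lambda$ equal to $1$ on $\partial\Lambda$, with weights proportional to $\exp\big(T^{-1}\sum_{\{x,y\}\in E(\Lambda)}\sigma_x\sigma_y\big)$. For $T=0$ it is the Dirac mass at $\sigma\equiv1$. We denote by $\overline m$ and $\Var(m)$ the mean and the variance of $m$ under $\Is$.

We use the Griffiths inequalities, and the GHS inequality~\cite{GHS70} in the following form: in a ferromagnet with non-negative fields, the covariance of two spins is a non-increasing function of each field.

The spontaneous magnetization $\theta$ is non-increasing, positive exactly on $[0,T_c)$, and continuous on $[0,\infty)$; see~\cite{Rao20} for $T\neq T_c$ and~\cite{Yan52,ADS15} for $T=T_c$. The susceptibility $\chi(T)=\sum_x\langle\sigma_0\sigma_x\rangle_T$ of the free infinite-volume state is finite for $T>T_c$~\cite{ABF87} and tends to infinity as $T\downarrow T_c$~\cite{Sim80}.

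\subsection{The random-cluster model and the Edwards-Sokal coupling}

Let $p=1-e^{-2/T}$ and $p_c=1-e^{-2/T_c}$. We denote by $\phi^0_V$ and $\phi^1_V$ the free and wired random-cluster measures on $\{0,1\}^{E(V)}$ with parameters $p$ and $q=2$, and by $\phi$ the infinite-volume measure, which is unique~\cite{Rao20}. Their standard properties (FKG inequality, monotonicity in $p$ and in the boundary conditions, domain Markov property, finite energy, planar duality) can be found in~\cite{Gri06}. Connections and clusters always refer to open edges, not to the wiring.

The Edwards-Sokal measure $\Pb$, with expectation $\E$, is defined on the pairs $(\omega,\sigma)$ such that $\sigma=1$ on $\partial\Lambda$ and $\sigma$ is constant along open edges. It has weights proportional to $\prod_ep^{\omega(e)}(1-p)^{1-\omega(e)}$, and its marginals are $\phi^1_\Lambda$ and $\Is$. Let $\M$ be the set of the sites connected to $\partial\Lambda$, and let $\Cm$ be the family of the clusters disjoint from $\partial\Lambda$. Then
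\begin{equation}\label{eq:ES}
m=|\M|+\sum_{\Cl\in\Cm}\varepsilon_\Cl|\Cl|\,,
\end{equation}
where, given $\omega$, the signs $\varepsilon_\Cl$ are independent and uniform.

\section{Exponential decay above the critical temperature}\label{sec:high}

Our first estimate is the following.

\begin{lemma}\label{lem:high}
If $a>d-1$, $T_0>T_c$ and $A>0$, then for $n$ large enough,
$$\sup_{T\geqslant T_0}\Is\big(|m|\geqslant An^a\big)\leqslant\exp(-cn^{2a-d})\,.$$
\end{lemma}

For $h\geqslant0$, let $\mu^+_{n,T,h}$ be the probability measure proportional to $e^{hm}\Is$. The next bound is a known use of the GHS inequality, see~\cite{CGN15}.

\begin{lemma}\label{lem:gauss}
For all $T>0$ and $x\geqslant0$, we have $\Is(|m|\geqslant\overline m+x)\leqslant2\exp\big(-x^2/(2\Var(m))\big)$.
\end{lemma}

\begin{proof}
The second derivative of $h\mapsto\ln\E e^{hm}$ is the variance of $m$ under $\mu^+_{n,T,h}$, which is at most $\Var(m)$ for $h\geqslant0$, by GHS. Moreover $\E e^{-hm}\leqslant\E e^{hm}$ by~\eqref{eq:ES}. Hence $\E e^{h|m|}\leqslant2\exp(h\overline m+h^2\Var(m)/2)$, and Chernoff's bound applies.
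\end{proof}

\begin{lemma}\label{lem:momhigh}
Let $T_0>T_c$. Uniformly in $T\geqslant T_0$ and $h\geqslant0$, we have $0\leqslant\overline m\leqslant Cn^{d-1}$, and the variance of $m$ under $\mu^+_{n,T,h}$ is at most $\chi(T_0)n^d$.
\end{lemma}

\begin{proof}
On $\Lambda\setminus\partial\Lambda$, the measure $\Is$ is a free Ising model with non-negative fields $h_y$, which satisfy $\sum_yh_y\leqslant Cn^{d-1}$. Whatever the non-negative fields, the covariance of $\sigma_x$ and $\sigma_y$ is at most $\langle\sigma_x\sigma_y\rangle_{T_0}$, by the GHS and Griffiths inequalities. Summing over $x,y$ bounds the variance. Replacing $h_y$ by $\lambda h_y$ and integrating the derivative of the mean over $\lambda\in[0,1]$ gives $\overline m\leqslant|\partial\Lambda|+\chi(T_0)\sum_yh_y$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:high}]
For large $n$ we have $\overline m\leqslant An^a/2$, and we apply lemma~\ref{lem:gauss} with $x=An^a/2$.
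\end{proof}

\section{Exponential decay below the critical temperature}\label{sec:low}

We now extend to all dimensions an estimate proved in~\cite{For21} for $d=2$.

\begin{lemma}\label{lem:low}
If $0<T_0<T_c$, then for $n$ large enough,
$$\sup_{T\leqslant T_0}\Is\big(m\leqslant\theta(T_0)n^d/4\big)\leqslant\exp(-cn^{d-1})\,.$$
\end{lemma}

Let $N_K$ be the number of sites which belong to $\M$ or to a cluster with more than $K$ sites. We rely on the following consequence of Pisztora's surface order large deviations, which control the density of the crossing cluster and the volume of the intermediate clusters. See~\cite{Pis96} for $d\geqslant3$, where the validity for all $T<T_c$ is due to Bodineau~\cite{Bod05}, and~\cite{CM04} for $d=2$.

\begin{proposition}\label{prop:pis}
For $T<T_c$ and $\eta>0$, there exist $K,c>0$ such that, for large $n$,
$$\phi^1_\Lambda\Big(|\M|\geqslant(\theta(T)-\eta)n^d\ \text{ and }\ N_K\leqslant(\theta(T)+\eta)n^d\Big)\geqslant1-\exp(-cn^{d-1})\,.$$
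\end{proposition}

\begin{proof}[Proof of lemma~\ref{lem:low}]
Call an interval $[T_1,T_2]\subset[0,T_c)$ \emph{short} if $T_1<T_2$ and $\theta(T_1)\leqslant\frac54\theta(T_2)$. By continuity of $\theta$, finitely many short intervals cover $[0,T_0]$, all of them contained in it. Fix one, and put $\theta=\theta(T_2)$.

The variables $|\M|$ and $N_K$ are increasing. We apply proposition~\ref{prop:pis} with $\eta=\theta/12$, at $T_2$ for $|\M|$ and at $T_1$ for $N_K$. Uniformly in $T\in[T_1,T_2]$, outside an event of probability at most $2\exp(-cn^{d-1})$, we get
$$2|\M|-N_K\geqslant\Big(\frac{22}{12}-\frac{16}{12}\Big)\theta n^d=\frac{\theta n^d}2\,.$$
By~\eqref{eq:ES}, $m\geqslant2|\M|-N_K+\sum\varepsilon_\Cl|\Cl|$, where the sum runs over the clusters of $\Cm$ with at most $K$ sites. By Hoeffding's inequality, this sum is at most $-\theta n^d/4$ with probability at most $\exp(-\theta^2n^d/(32K))$.
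\end{proof}

\section{Lower bound on the partition function}\label{sec:Z}

Throughout this section, $d-1<a<d$. We shall prove:

\begin{lemma}\label{lem:Z}
We have $\liminf_{n\to\infty}n^{-\rho}\ln Z_n\geqslant0$.
\end{lemma}

Given $0<T_1<T_2$, for large $n$ there is a positive $b\in I_n$ with $T(b)\in[T_1,T_2]$, because consecutive values of $T(b)$ differ there by $O(n^{-a})$. We choose one and call it $b_n$.

\subsection{Tilting above the critical temperature}

\begin{lemma}\label{lem:tilt}
If $T_c<T_1<T_2$, then $\liminf_{n\to\infty}n^{d-2a}\ln W_n(b_n)\geqslant-4T_2/\chi(T_2)$.
\end{lemma}

\begin{proof}
Put $b=b_n$ and $T=T(b)$, and let $g(h)$ be the mean of $m$ under $\mu^+_{n,T,h}$. Fix $R$ such that, for the free model on $\Lambda(R)$ at temperature $T_2$, the variance of the magnetization is at least $\frac34\chi(T_2)R^d$. In a small field $h\geqslant0$, this cube has mean magnetization at least $\frac12\chi(T_2)R^dh$. Packing $\Lambda\setminus\partial\Lambda$ with such cubes and using the Griffiths inequalities, we obtain $g(h)\geqslant\frac14\chi(T_2)n^dh$ for $h$ small and $n$ large.

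Now $h_0=4b/(\chi(T_2)n^d)$ tends to $0$, so $g(h_0)\geqslant b$. Also $g(0)\leqslant Cn^{d-1}<b$ by lemma~\ref{lem:momhigh}. Hence $g(h)=b$ for some $h\in[0,h_0]$. Since $\E e^{hm}\geqslant1$,
$$W_n(b)=e^{-hb}\,\E\big[e^{hm}\big]\,\mu^+_{n,T,h}(m=b)\geqslant\exp\Big(-\frac{4T_2}{\chi(T_2)}n^{2a-d}\Big)\mu^+_{n,T,h}(m=b)\,.$$
As $2a>d$, it suffices to show that the last probability is at least $cn^{-d/2}$.

We use the classical device of conditioning on a sublattice (compare~\cite{DT77}). Under $\mu^+_{n,T,h}$, condition on all the spins except those at the odd sites of $\Lambda\setminus\partial\Lambda$. The remaining spins are independent, with means bounded away from $\pm1$, so the conditional variance of $m$ is of order $n^d$. The conditional mean of $m$ has expectation $b$ and variance at most $\chi(T_1)n^d$. With probability at least $3/4$, it is thus within $2(\chi(T_1)n^d)^{1/2}$ of $b$.

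We conclude with the local limit theorem for a sum $\Sigma$ of independent Bernoulli variables of total variance $v$ (see~\cite{Pit97}): uniformly in $k\in\Z$, the quantity $\sqrt{2\pi v}\,P(\Sigma=k)$ differs from $\exp(-(k-E\Sigma)^2/(2v))$ by at most $C/\sqrt v$, with $C$ universal.
\end{proof}

\subsection{Surgery below the critical temperature}

Detaching a part of $\M$ and giving it the spin $-1$ is an idea of~\cite{For21}, which builds on~\cite{CF22}. Here we cut along a deterministic grid. This keeps the entropy of the cut of order $n^{d-1}$, with a small constant.

\begin{lemma}\label{lem:cut}
There exist $\theta_0,C_0>0$, depending only on $d$, such that, for every short interval $[T_1,T_2]$ with $T_1\geqslant T_c/2$ and $\theta(T_2)\leqslant\theta_0$,
$$\liminf_{n\to\infty}n^{1-d}\ln W_n(b_n)\geqslant-C_0\,\theta(T_2)^{1/3}\,.$$
\end{lemma}

\begin{proof}
Put $b=b_n$, $T=T(b)$, $\theta=\theta(T_2)$ and $R=\lfloor\sqrt\theta\,n\rfloor$. In this proof, $C$ depends only on $d$ and $n$ is large.

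\paragraph{The grid:} Let $Q\subset\Lambda$ be a disjoint union of cubes of side $R$, at distance at least $R$ from $\partial\Lambda$, with $|\Lambda\setminus Q|\leqslant C\sqrt\theta\,n^d$. Let $F$ be the union of the edge boundaries of these cubes, so that $|F|\leqslant C\theta^{-1/2}n^{d-1}$.

List the sites of $Q$ cube after cube, in lexicographic order inside each cube, and let $D_k$ be the set of the first $k$ sites. The edges of $F_k=\partial^eD_k\setminus F$ lie inside one cube, and each line parallel to an axis contains at most one of them. Hence $|F_k|\leqslant dR^{d-1}\leqslant d\sqrt\theta\,n^{d-1}$.

\paragraph{A likely event:} Let $\mathcal A$ be the event that
$$\frac{\theta n^d}4<m\leqslant|\M|\,,\qquad|\M\setminus Q|\leqslant\frac{\theta n^d}8\,,\qquad|F\cap E(\M)|\leqslant16\,\theta|F|\,.$$
The first inequality holds with probability $1-o(1)$ by lemma~\ref{lem:low}, and the second with probability at least $1/2$ by~\eqref{eq:ES}. Since $\theta(T_1)<2\theta$, monotonicity provides $r_0$, independent of $n$, such that $\Pb(x\in\M)\leqslant2\theta$ whenever $x$ is at distance at least $r_0$ from $\partial\Lambda$. Therefore
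$$\E|\M\setminus Q|\leqslant C\theta^{3/2}n^d+Cr_0n^{d-1}\qquad\text{and}\qquad\E|F\cap E(\M)|\leqslant2\theta|F|\,.$$
If $\theta_0$ is small, Markov's inequality shows that each of the last two conditions fails with probability at most $1/8$. Thus $\Pb(\mathcal A)\geqslant1/5$.

\paragraph{The cut:} On $\mathcal A$ we have $|\M\cap Q|\geqslant|\M|/2\geqslant(m-b)/2>0$, because $b=o(n^d)$. Let $k$ be the first index such that $A=\M\cap D_k$ has exactly $(m-b)/2$ sites, and let $H$ be the set of the open edges of $\partial^eA$. These edges have both endpoints in $\M$, so $H\subset(F\cap E(\M))\cup F_k$ and $|H|\leqslant C\sqrt\theta\,n^{d-1}$.

Close the edges of $H$ and flip the spins of $A$. The resulting pair $(\omega',\sigma')$ belongs to the support of $\Pb$ and satisfies $m(\sigma')=b$. Since $T\geqslant T_c/2$,
$$\Pb(\omega',\sigma')\geqslant(1-p)^{|H|}\,\Pb(\omega,\sigma)\geqslant\exp\big(-C\sqrt\theta\,n^{d-1}\big)\Pb(\omega,\sigma)\,.$$
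The triple $(\omega',\sigma',H)$ determines $(\omega,\sigma)$: reopen $H$, then reset the spins of $\M(\omega)$ to $1$. The number of possible sets $H$ is at most
$$n^d\,2^{dR^{d-1}}\sum_{j\leqslant16\theta|F|}\binom{|F|}j\leqslant n^d\,2^{dR^{d-1}}\Big(\frac e{16\theta}\Big)^{16\theta|F|}\leqslant\exp\big(C\theta^{1/3}n^{d-1}\big)\,.$$
Summing over $\mathcal A$ gives $W_n(b)\geqslant\frac15\exp(-C\theta^{1/3}n^{d-1})$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:Z}]
We have $Z_n\geqslant W_n(b_n)$. If $\rho=2a-d$, use lemma~\ref{lem:tilt} and let $T_2\downarrow T_c$, so that $\chi(T_2)\to\infty$. If $\rho=d-1$, use lemma~\ref{lem:cut} and let $T_2\uparrow T_c$, so that $\theta(T_2)\to0$.
\end{proof}

\section{Finite-size scaling for the planar magnetization}\label{sec:fss}

In this section $d=2$, and all the estimates are uniform in $T\geqslant T_c-1$. We set
$$\ell=\min\Big(n,\ \max\big(1,\,|T-T_c|^{-1}\big)\Big)\qquad\text{and}\qquad s=n\,\ell^{7/8}\,,$$
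so that $n\leqslant s\leqslant n^{15/8}$. Our aim is the following local estimate.

\begin{proposition}\label{prop:local}
For $b\in I_n$, let $z=(|b|-n^2\theta(T))/s$. For $n$ large enough,
\begin{equation}\label{eq:up}
\Is(m=b)\leqslant\frac Cs\times\begin{cases}(1+z)^{-4}&\text{if }z\geqslant0\,,\\(1+|z|)^{-31/16}&\text{if }z<0\,.\end{cases}
\end{equation}
For every $K>0$ there is $c_K>0$ such that, for $n$ large enough,
\begin{equation}\label{eq:down}
b\geqslant0\ \text{ and }\ |z|\leqslant K\quad\Rightarrow\quad\Is(m=b)\geqslant\frac{c_K}s\,.
\end{equation}
\end{proposition}

\subsection{Known results on near-critical FK-percolation}

Assume $|T-T_c|\leqslant1$, and let $L=L(p)\in\{1,2,\ldots,\infty\}$ be the characteristic length of~\cite{DM22}. Let $\mathcal O_r$ be the event that an open circuit of $B_{2r}\setminus B_r$ surrounds $B_r$, and let $\mathcal O^*_r$ be the event that $B_r$ is not connected to $\partial B_{2r}$. We use four facts.
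\begin{enumerate}
\item[(a)] $L\asymp|T-T_c|^{-1}$ (theorem~1.3 of~\cite{DM22} and theorem~2 of~\cite{BD12}).
\item[(b)] For $1\leqslant r\leqslant L$, each of $\mathcal O_r$ and $\mathcal O_r^*$ has probability at least $c$, whatever the boundary conditions and the states of the edges outside $E(B_{2r})\setminus E(B_r)$ (theorem~2.1 of~\cite{DM22} and the FKG inequality).
\item[(c)] For $1\leqslant r\leqslant L$, we have $\phi(0\lr\partial B_r)\asymp r^{-1/8}$ (see~\cite{DHN11} at $p_c$, and theorem~1.4 of~\cite{DM22}).
\item[(d)] If $p<p_c$, then $\phi(B_L\lr x+B_L)\leqslant Ce^{-c|x|/L}$ for all $x$. If $p>p_c$, the same holds for dual connections (section~2.4 of~\cite{DM22}).
\end{enumerate}

Call a path \emph{rare} if it is open and $p<p_c$, or if it is dual-open and $p>p_c$. By (d) and a union bound,
\begin{equation}\label{eq:rare}
\forall r\geqslant L\qquad\phi\big(B_{2r}\text{ contains a rare path of diameter at least }r/8\big)\leqslant Ce^{-cr/L}\,.
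\end{equation}

By monotonicity, the bound (b) on $\mathcal O^*_r$ holds for all $r$ when $p\leqslant p_c$. Consequently, if $r\leqslant L$ or $p\leqslant p_c$, every increasing event $\mathcal A$ depending on $E(B_r)$ satisfies
\begin{equation}\label{eq:mix}
\phi^1_{B_{2r}}(\mathcal A)\leqslant C\phi^1_{B_{2r}}(\mathcal A\cap\mathcal O^*_r)\leqslant C\phi^0_{B_{2r}}(\mathcal A)\,.
\end{equation}
For the second inequality, condition on the set of the sites connected to $\partial B_{2r}$; its complement carries a free measure.

Put $\alpha(r)=\phi^1_{B_r}(0\lr\partial B_r)$, which decreases from $\alpha(0)=1$ to $\theta=\theta(T)$. From (c) and~\eqref{eq:mix},
\begin{equation}\label{eq:arm}
\alpha(r)\leqslant C\min(1+r,L)^{-1/8}\quad(r\geqslant0)\,,\qquad\phi^0_{B_{2r}}(0\lr\partial B_r)\geqslant cr^{-1/8}\quad(1\leqslant r\leqslant L)\,.
\end{equation}

\subsection{Control of the mean and of the variance}

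\begin{lemma}\label{lem:mom}
We have $0\leqslant\overline m-n^2\theta\leqslant Cs$ and $\Var(m)\leqslant Cs^2$.
\end{lemma}

\begin{proof}
For $T\geqslant T_c+1$ this is lemma~\ref{lem:momhigh}, so assume $|T-T_c|\leqslant1$. We claim that
\begin{equation}\label{eq:alpha}
\forall r\geqslant0\qquad\alpha(r)-\theta\leqslant C(1+r)^{-1/8}e^{-cr/L}\,.
\end{equation}
For $r\leqslant8L$ this follows from~\eqref{eq:arm}. For $r>8L$ it is enough to obtain the bound $C\alpha(L)e^{-cr/L}$, and then to decrease $c$.

If $p<p_c$, put $k=\lfloor r/2\rfloor$. By~\eqref{eq:mix}, the domain Markov property and~\eqref{eq:rare},
$$\alpha(r)\leqslant C\phi(0\lr\partial B_k)\leqslant C\alpha(L)\,\phi(\partial B_L\lr\partial B_k)\leqslant C\alpha(L)e^{-cr/L}\,.$$

If $p>p_c$, let $\mathcal E$ be the event that some open circuit of $B_r$ surrounds the origin and is connected to infinity. If $\mathcal E$ fails, then a dual path crosses $B_r\setminus B_{r/2}$ or a dual circuit surrounds $B_{r/2}$. Applying~\eqref{eq:rare} at the scales $2^jr$, $j\geqslant0$, we get $\phi(\mathcal E^c)\leqslant Ce^{-cr/L}$. On $\mathcal E$, condition on the outermost open circuit of $B_r$ around the origin and on the edges outside it. The measure inside is wired, so the origin is connected to this circuit with probability at least $\alpha(r)$. Hence $\theta\geqslant\phi(\mathcal E)\alpha(r)$, that is, $\alpha(r)-\theta\leqslant\alpha(r)\phi(\mathcal E^c)$. This proves~\eqref{eq:alpha}.

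If $x$ is at distance $r$ from $\partial\Lambda$, then $\theta\leqslant\E\sigma_x\leqslant\alpha(r)$, and there are at most $4n$ such sites. Summing~\eqref{eq:alpha} over $r\leqslant n$ bounds the mean.

By GHS, the covariance of $\sigma_x$ and $\sigma_y$ is at most its value in the infinite-volume $+$ state. Let $r=\lfloor\|x-y\|_\infty/2\rfloor$. Setting to $1$ the spins on $x+\partial B_r$ and on $y+\partial B_r$, we bound this value by
$$\alpha(r)^2-\theta^2\leqslant2\alpha(r)\big(\alpha(r)-\theta\big)\leqslant C(1+r)^{-1/4}e^{-cr/L}\,.$$
The sum over $y\in\Lambda$ is at most $C\ell^{7/4}$, whence $\Var(m)\leqslant Cn^2\ell^{7/4}$.
\end{proof}

\subsection{Clusters at all scales}

The next lemma is a near-critical version of a lemma from section~3 of~\cite{CGN16}.

\begin{lemma}\label{lem:box}
Let $|T-T_c|\leqslant1$ and $1\leqslant r\leqslant L/3$. For any boundary conditions on $B_{8r}$, with probability at least $c$, there is a cluster contained in $B_{4r}$ whose size lies in $[cr^{15/8},Cr^{15/8}]$.
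\end{lemma}

\begin{proof}
On $\mathcal O_r\cap\mathcal O^*_{2r}$, let $Y$ be the size of the cluster of the outermost circuit realizing $\mathcal O_r$; this cluster is contained in $B_{4r}$. Otherwise, let $Y=0$.

A site $x\in B_r$ is connected to $\partial B_{2r}$ with probability at least $\phi^0_{B_{6r}}(0\lr\partial B_{3r})\geqslant cr^{-1/8}$. By FKG and (b), requiring in addition $\mathcal O_r$ and then $\mathcal O^*_{2r}$ costs a constant factor, and $x$ is then counted in $Y$. Thus the mean of $Y$ is at least $cr^{15/8}$.

Two sites $x,y\in B_{4r}$ are connected with probability at most $\alpha(\lfloor\|x-y\|_\infty/3\rfloor)^2\leqslant C(1+\|x-y\|_\infty)^{-1/4}$. Thus the mean of $Y^2$ is at most $Cr^{15/4}$. The Paley-Zygmund and Markov inequalities conclude.
\end{proof}

Let $V(u)$ be the sum of $|\Cl|^2$ over the clusters $\Cl\in\Cm$ such that $|\Cl|\leqslant u$.

\begin{lemma}\label{lem:V}
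There exist $c_0,c>0$ such that, for $n$ large and $1\leqslant u\leqslant s$,
$$\Pb\big(V(u)<c_0\,s^{16/15}u^{14/15}\big)\leqslant\exp\big(-c(s/u)^{16/15}\big)\,.$$
\end{lemma}

\begin{proof}
Let $r_0=\min(u^{8/15},\ell)$. Since $u\leqslant s\leqslant n^{15/8}$ and $s^2=n^2\ell^{7/4}$, we have
$$s^{16/15}u^{14/15}\leqslant n^2r_0^{7/4}\qquad\text{and}\qquad(s/u)^{16/15}\leqslant(n/r_0)^2\,.$$
It therefore suffices to show that $V(u)\geqslant cn^2r_0^{7/4}$ with probability at least $1-\exp(-c(n/r_0)^2)$. Let $r=\lfloor c_1r_0\rfloor$, where $c_1<1/20$ is a small constant.

If $r\geqslant1$, then $|T-T_c|\leqslant1$. For $c_1$ small enough, lemma~\ref{lem:box} applies and produces clusters with at most $u$ sites. The box $\Lambda$ contains at least $c(n/r)^2$ disjoint translates of $B_{8r}$. Revealing them one at a time, we see that the number of those which contain such a cluster dominates a binomial variable with success probability $c$. Each of these clusters adds at least $cr^{15/4}$ to $V(u)$, and Chernoff's bound gives the claim.

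If $r=0$, then $r_0$ is bounded. Each even site of $\Lambda\setminus\partial\Lambda$ is isolated with probability at least $(1-p)^4\geqslant c$, conditionally on the edges not incident to it. So $V(u)\geqslant V(1)\geqslant cn^2$ with probability at least $1-e^{-cn^2}$.
\end{proof}

\subsection{Sums of random signs}

If $Y$ takes even integer values, then
\begin{equation}\label{eq:inv}
P(Y=0)=\frac1\pi\int_{-\pi/2}^{\pi/2}E\,e^{itY}\,dt\,.
\end{equation}
We show that a signed sum with enough weights at every scale has no gaps.

\begin{lemma}\label{lem:signs}
Given $K\geqslant1$ and $c_2,\delta>0$, there exist $c,s_0>0$ with the following property. Let $s\geqslant s_0$, and let $v_1,\ldots,v_N$ be positive integers such that
$$\sum_iv_i^2\leqslant K^2s^2\qquad\text{and}\qquad\forall u\in[1,\delta s]\quad\sum_{i\,:\,v_i\leqslant u}v_i^2\geqslant c_2\,s^{16/15}u^{14/15}\,.$$
If the $\varepsilon_i$ are independent uniform signs, then $P(\sum_i\varepsilon_iv_i=x)\geqslant c/s$ for every integer $x$ with the parity of $\sum_iv_i$ and $|x|\leqslant Ks$.
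\end{lemma}

\begin{proof}
Let $\eta\in(0,\delta]$ be a small constant, let $s\geqslant1/\eta$ and put $u=\eta s$. By Chebyshev's inequality, the terms with $v_i>u$ have a sum in $[-2Ks,2Ks]$ with probability at least $3/4$. We condition on them. From now on, sums and products are restricted to the indices with $v_i\leqslant u$. It remains to show that $S=\sum\varepsilon_iv_i$ takes any value $y$ of the right parity with $|y|\leqslant3Ks$ with probability at least $c/s$.

Let $P_h$ be the law tilted by $e^{hS}$. Under $P_h$ the signs are independent, and $S$ has mean $\sum v_i\tanh(hv_i)$. At $h=1/u$, this mean is at least $\sum v_i^2/(2u)\geqslant c_2\eta^{-1/15}s/2$, which exceeds $3Ks$ for small $\eta$. So we can choose $|h|\leqslant1/u$ for which the mean is $y$, and then
\begin{equation}\label{eq:untilt}
P(S=y)=e^{-hy}\prod\cosh(hv_i)\,P_h(S=y)\geqslant e^{-3K/\eta}P_h(S=y)\,.
\end{equation}
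Let $\Sigma^2$ be the variance of $S$ under $P_h$. As $\cosh^2(hv_i)\leqslant3$, we have $\frac13\sum v_i^2\leqslant\Sigma^2\leqslant\sum v_i^2$. In particular $\Sigma\leqslant Ks$ and $u/\Sigma\leqslant(3/c_2)^{1/2}\eta^{8/15}$. By~\eqref{eq:inv},
\begin{equation}\label{eq:llt}
\pi\Sigma\,P_h(S=y)=\int_{|\xi|\leqslant\pi\Sigma/2}E_h\,e^{i\xi(S-y)/\Sigma}\,d\xi\,.
\end{equation}
If $|tv_i|\leqslant\pi/2$, then
$$\big|E_h\,e^{it\varepsilon_iv_i}\big|=\Big(1-\frac{\sin^2(tv_i)}{\cosh^2(hv_i)}\Big)^{1/2}\leqslant e^{-t^2v_i^2/20}\,.$$
Take $t=\xi/\Sigma$. When $|t|\leqslant\pi/(2u)$, the integrand in~\eqref{eq:llt} is thus bounded by $e^{-\xi^2/20}$. Otherwise, our hypothesis at the scale $\pi/(2|t|)\in[1,u]$ bounds it by $\exp(-c_2|\xi/K|^{16/15}/20)$. These bounds are integrable and do not depend on $\eta$, $s$, $y$ or the weights.

Along any sequence of data with $\eta\to0$, we have $u/\Sigma\to0$ and $\Sigma\to\infty$. By Lindeberg's theorem and dominated convergence, the integral then tends to $\sqrt{2\pi}$. Hence we can fix $\eta$, depending only on $K,c_2,\delta$, so that it is always at least $1$. This gives $P_h(S=y)\geqslant1/(\pi Ks)$, and~\eqref{eq:untilt} concludes.
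\end{proof}

\subsection{From the clusters to the magnetization}

\begin{proof}[Proof of proposition~\ref{prop:local}]
We start with the characteristic function. Let $\pi/(2s)\leqslant|t|\leqslant\pi/2$ and $u=\pi/(2|t|)$. Using~\eqref{eq:ES} and the inequality $|\cos x|\leqslant e^{-x^2/2}$ on $[-\pi/2,\pi/2]$, we get $|\E e^{itm}|\leqslant\E e^{-t^2V(u)/2}$. By lemma~\ref{lem:V}, this is at most $2\exp(-c|ts|^{16/15})$. Therefore
\begin{equation}\label{eq:cf}
\forall t\in[-\pi/2,\pi/2]\qquad|\E e^{itm}|\leqslant Ce^{-c|t|s}\,.
\end{equation}

\paragraph{Proof of~\eqref{eq:up}:} For $|z|\leqslant1$, it follows from~\eqref{eq:inv} and~\eqref{eq:cf}. Assume $\lambda=|z|>1$, and put $\tau=\lambda^{1/16}/s$. Since $\lambda\leqslant n^2/s\leqslant n$, we have $2\tau\leqslant\pi/2$ for large $n$.

Fix a smooth function $\psi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The transform $\widehat\psi(x)=\int\psi(t)e^{itx}dt$ is bounded by $C(1+|x|)^{-4}$. Inserting $1=\psi(t/\tau)+(1-\psi(t/\tau))$ in~\eqref{eq:inv} and using~\eqref{eq:cf}, we find
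$$\Pb(m=b)\leqslant\tau\,\E\big|\widehat\psi(\tau(m-b))\big|+\frac Cse^{-c\tau s}\leqslant\frac Cs\Big(\lambda^{1/16}\,\Pb\big(|m-b|\leqslant\lambda s/2\big)+\lambda^{-4}\Big)\,.$$
If $z>0$, the last event implies $|m|\geqslant n^2\theta+\lambda s/2$, which has probability at most $Ce^{-c\lambda^2}$ by lemmas~\ref{lem:gauss} and~\ref{lem:mom}. If $z<0$, it implies $m\leqslant\overline m-\lambda s/2$, which has probability at most $C\lambda^{-2}$ by lemma~\ref{lem:mom}. This proves~\eqref{eq:up}.

\paragraph{Proof of~\eqref{eq:down}:} By~\eqref{eq:ES} and lemma~\ref{lem:mom},
$$\E\Big[(|\M|-b)^2+\sum_{\Cl\in\Cm}|\Cl|^2\Big]=\E\big[(m-b)^2\big]\leqslant C(1+K)^2s^2\,.$$
So there is $K'\geqslant1$ such that the variable on the left is at most $K'^2s^2$ with probability at least $3/4$.

Apply lemma~\ref{lem:V} at the values $u=2^j\leqslant\delta s$. If $\delta$ is a small constant, the failure probabilities add up to at most $1/4$. Outside these failures, $V(u)\geqslant\frac{c_0}2s^{16/15}u^{14/15}$ for all $u\in[1,\delta s]$, because $V$ is non-decreasing.

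With probability at least $1/2$, lemma~\ref{lem:signs} thus applies to the sizes of the clusters of $\Cm$, with $x=b-|\M|$. The parity is correct, since these sizes add up to $n^2-|\M|$. Hence $\Pb(m=b\,|\,\omega)\geqslant c/s$ on an event of probability at least $1/2$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

It remains to insert our estimates into~\eqref{eq:dec}.

\begin{proof}[Proof of theorem~\ref{thm:cv}]
Let $d-1<a<d$ and $0<\varepsilon<T_c$. If $T(b)\geqslant T_c+\varepsilon$, then $|b|\geqslant\sqrt{T_c}\,n^a$ and lemma~\ref{lem:high} applies. If $T(b)\leqslant T_c-\varepsilon$, then $|b|\leqslant\sqrt{T_c}\,n^a=o(n^d)$ and lemma~\ref{lem:low} applies. For large $n$, we obtain
\begin{equation}\label{eq:far}
\sum_{b\,:\,|T(b)-T_c|\geqslant\varepsilon}W_n(b)\leqslant\exp(-cn^\rho)\,.
\end{equation}
Together with lemma~\ref{lem:Z}, this gives~\eqref{eq:speed}. For small $\varepsilon$, the intervals in lemmas~\ref{lem:tilt} and~\ref{lem:cut} can be chosen at distance at least $\varepsilon$ from $T_c$. As $Z_n\leqslant n^d+1$, the lower limit is finite.

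Now let $d=2$. If $a\geqslant2$, then $T_n\leqslant1<T_c$. Assume $a\leqslant1$. For $b\in I_n\cap[2n,3n]$ we have $T(b)\geqslant4>T_c+1$, so $s=n$ and $0\leqslant z\leqslant3$. By~\eqref{eq:down}, $W_n(b)\geqslant c/n$ for these values, whence $Z_n\geqslant c$. For $\varepsilon\leqslant1$, at most $C(1+\varepsilon n)$ values of $b$ satisfy $|T(b)-T_c|\leqslant\varepsilon$, and each has weight at most $C/n$ by~\eqref{eq:up}. Thus $\limsup_n\mu_n(|T_n-T_c|\leqslant\varepsilon)\leqslant C\varepsilon$, which rules out the convergence.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:rate}]
By~\eqref{eq:far}, the values of $b$ with $|T(b)-T_c|>1$ have total weight $o(n^{-\gamma})$. For any other $b\in I_n$, we write $T=T(b)$, we let $x$ be the corresponding value of $X_n$, and we set
$$k=n|T-T_c|\,,\qquad y=\frac{n^a}s=n^{a-15/8}\max(1,k)^{7/8}\,,\qquad z=\frac{n^a\sqrt T-n^2\theta(T)}s\,.$$
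The Onsager-Yang formula~\cite{Yan52} reads $\theta(T)^8=1-\sinh(2/T)^{-4}$ for $T<T_c$. It shows that, on $[T_c-1,T_c)$,
\begin{equation}\label{eq:yang}
\theta(T)\asymp(T_c-T)^{1/8}\,,\qquad-\theta'(T)\asymp(T_c-T)^{-7/8}\,,\qquad\theta(T)^8\underset{T\uparrow T_c}{\sim}\frac{8\sqrt2}{T_c^2}(T_c-T)\,.
\end{equation}
Put $\kappa=\max(1,n^{8a-15})$. Let $J=(0,\infty)$ if $a<15/8$, and $J=\R$ otherwise. We shall prove that, for large $n$,
\begin{align}
n^aW_n(b)&\leqslant C\kappa\,(1+|x|)^{-17/16}\,,\label{eq:A}\\
n^aW_n(b)&\geqslant c\kappa\quad\text{if $b>0$ and $x$ lies in a fixed compact subset of }J\,.\label{eq:B}
\end{align}

\paragraph{The case $a\leqslant15/8$:} Here $\kappa=1$, $y=\max(n^{a-15/8},|x|^{7/8})$ and $k\geqslant|x|$.

If $T\geqslant T_c$, then $z=y\sqrt T$, and~\eqref{eq:up} gives $n^aW_n(b)\leqslant Cy(1+y)^{-4}\leqslant C(1+x)^{-21/8}$.

If $T<T_c$, then $n^2\theta(T)/s\asymp k^{1/8}\max(1,k)^{7/8}$ by~\eqref{eq:yang}, whereas $y\leqslant\max(1,k)^{7/8}$. Hence $1+|z|\geqslant c(1+k)$, and~\eqref{eq:up} gives
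\begin{equation}\label{eq:neg}
n^aW_n(b)\leqslant Cn^{a-15/8}(1+k)^{7/8-31/16}\leqslant Cn^{a-15/8}(1+|x|)^{-17/16}\,.
\end{equation}
This proves~\eqref{eq:A}. When $x$ lies in a compact subset of $J$, we have $y\asymp1$ and $z$ is bounded (note that $k=|x|$ if $a=15/8$). So~\eqref{eq:B} follows from~\eqref{eq:down}.

\paragraph{The case $a>15/8$:} Now $\kappa\to\infty$ and $y=\kappa^{1/8}\max(1,k)^{7/8}$. Let $t_n=T_c-T_n^\star$. Since $\theta(T_n^\star)^8=n^{8a-16}(T_n^\star)^4$, the last part of~\eqref{eq:yang} yields
\begin{equation}\label{eq:tn}
t_n\sim\frac{T_c^6}{8\sqrt2}\,n^{8a-16}\,,\qquad\text{so that}\qquad nt_n\asymp\kappa\,.
\end{equation}
The function $\Delta(T)=n^a\sqrt T-n^2\theta(T)$ vanishes at $T_n^\star$, and $\Delta'(T)\asymp n^2(T_c-T)^{-7/8}$ on $[T_c-1,T_c)$.

Suppose first that $T\leqslant T_c-t_n/2$. Then $s=n(T_c-T)^{-7/8}$, and we have $\Delta'\geqslant cns$ between $T$ and $T_n^\star$. Hence $|z|\geqslant c|x|$. Moreover $k\leqslant nt_n+|x|\leqslant C\kappa(1+|x|)$, so $y\leqslant C\kappa(1+|x|)^{7/8}$. Thus~\eqref{eq:A} follows from~\eqref{eq:up}. If $x$ is bounded, then $y\asymp\kappa$ and $|z|\leqslant C|x|$, so~\eqref{eq:B} follows from~\eqref{eq:down}.

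Suppose next that $T>T_c-t_n/2$. Then $\theta(T)\leqslant(2^{-1/8}+o(1))\theta(T_n^\star)$, so $\Delta(T)\geqslant cn^a$ and $z\geqslant cy$. By~\eqref{eq:up},
$$n^aW_n(b)\leqslant Cy^{-3}=C\kappa^{-3/8}\max(1,k)^{-21/8}\,.$$
This implies~\eqref{eq:A}, because $1+|x|\leqslant1+nt_n+k\leqslant C\kappa\max(1,k)$.

\paragraph{Summation:} In both cases, $X_n$ is a shift of $T_n$ multiplied by $\kappa n^\gamma$. As $b>0$ varies, consecutive values of $x$ are therefore at distance of order $\zeta_n=\kappa n^{\gamma-a}$, and $\zeta_n\leqslant n^{1-a}\to0$. Each value of $x$ comes from two opposite values of $b$.

The bounds~\eqref{eq:A} and~\eqref{eq:B} compare $n^\gamma W_n(b)$ with $\zeta_n(1+|x|)^{-17/16}$ from above and with $\zeta_n$ from below. Summing over $b$ gives $Z_n\asymp n^{-\gamma}$. Dividing by $Z_n$, we obtain, for every fixed non-degenerate interval $U\subset\R$,
$$\limsup_{n\to\infty}\mu_n(X_n\in U)\leqslant C\int_U(1+|x|)^{-17/16}dx\,.$$
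If moreover $U$ lies in a compact subset of $J$, then $\liminf_n\mu_n(X_n\in U)\geqslant c|U|$, where $c$ depends only on $a$ and on this compact set. This proves the tightness and the bounds on the density of the limit points. If $a<15/8$, then~\eqref{eq:neg} shows that $\mu_n(X_n<0)\to0$. Finally, if $a>15/8$, the last assertion follows from the tightness of $X_n$ and from~\eqref{eq:tn}, since $1/n=o(t_n)$.
\end{proof}

\end{document}
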